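\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\sS{{\mathsf S}}
\def\sM{{\mathsf M}}
\def\sE{{\mathsf E}}
\def\sq{{\mathsf q}}
\def\cK{{\mathcal K}}
\def\cC{{\mathcal C}}
\def\cV{{\mathcal V}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\tW{{\widetilde W}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\noindent{\large\bf Mechanics without Hilbert space: How conservation of energy leaves only the classical and the complex quantum theory}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small {\bf Abstract}. Moretti and Oppio proved that an elementary relativistic system described in a real or quaternionic Hilbert space is in fact a complex quantum system. The Hilbert space is an assumption of their work. Here it is derived from symmetry, for particles with position, momentum and energy. We consider probabilistic theories in which no Hilbert space, lattice, algebra of observables or Planck constant is given, and we do not assume local tomography. We require that harmonic forces act as in Newtonian mechanics, that a single degree of freedom is elementary, and that the energy in a uniform field, a generator of the Galilei group, is a conserved and covariant observable. We prove that such a theory determines a unique constant $\hbar\geq0$. If $\hbar=0$, the theory is classical statistical mechanics. If $\hbar>0$, its states form a dense set of density operators on the complex Hilbert space $L^2(\bR^n)$, systems compose by the tensor product, every measurement obeys the Born rule, and the energy is the Schr\"odinger operator up to an independent error. The same conclusion follows from two conservation laws for coupled oscillators with a unique ground state. In that case Planck's spectrum is also a consequence.}

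\tableofcontents

\section{Introduction}

One would like to deduce the complex Hilbert space of quantum mechanics from statements about physics. We do so for spinless particles, starting from the conservation of energy.

\subsection{The coordinatisation problem and the role of symmetry}

The traditional approach starts from the lattice of propositions of a system. Under a list of lattice hypotheses, Sol\`er's theorem \cite{Sol} identifies it with the lattice of closed subspaces of a real, complex or quaternionic Hilbert space. Moretti and Oppio \cite{MO1,MO2} reduced the first and third cases to the second for elementary relativistic systems: if the squared mass is non-negative, Poincar\'e symmetry supplies the imaginary unit.

Their argument begins with a Hilbert space. As they point out in \cite{MO2}, the hypotheses which produce that space say nothing about the Galilei or Poincar\'e group. They also stress two merits of the complex theory. Generators of symmetries are conserved observables, which we call {\bf Noether's principle}, and systems can be composed. This raises the following question. \emph{Do symmetry, Noether's principle and composition force complex quantum mechanics when no Hilbert space is given?}

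\subsection{Earlier work}

Finite-dimensional quantum theory has been reconstructed from informational postulates \cite{Har,MM,CDP}. These include {\bf local tomography}, the requirement that joint states are determined by local measurements. Recent work reaches infinite dimension through finite-dimensional subsystems \cite{Nak} or through a principle on ideal correlations \cite{Cab}.

Noether's principle is known to select the complex case among Jordan algebras \cite{AS,BMU}. Grgin and Petersen \cite{GP} and Kapustin \cite{Kap} combined it with composition and found a universal constant $\hbar^2$ of undetermined sign. They assume an algebraic structure on the observables, and Kapustin's recovery of quantum mechanics concerns finite-dimensional systems.

The closest setting to ours is that of Pl\'avala and Kleinmann \cite{PK1,PK2}, who study probabilistic theories in phase space with an energy observable; see also \cite{JTD,SKP}. They constructed oscillators which are neither classical nor quantum. In \cite{PK1} they proposed looking for axioms which single out quantum theory in that setting. The theorem below provides such axioms.

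\subsection{Main results of this work}

A mechanical theory (Section \ref{sec2}) assigns probabilities to measurements on $n$ degrees of freedom. It allows mixtures, independent preparations, post-selection and linear canonical transformations. We postulate that harmonic forces act as in Newton's mechanics (N) and that one degree of freedom is elementary (E). We then impose Noether's principle in either of two forms: for the energy in a uniform field (G), or for the energy of an oscillator (O).

The main result, Theorem \ref{main}, states that \emph{such a theory is either classical mechanics or complex quantum mechanics with a unique Planck constant}. The theory is not merely embedded in one of these two: its states are dense in the full state space. Under (G) we assume neither a ground state nor a lower bound on the energy.

The proof has three steps. First, the conservation laws fix the statistics of the energy up to one real constant $\hbar^2$ and an independent error (Section \ref{sec5}). Second, measuring the energy of an auxiliary particle gives the system the kick of a cubic potential (Section \ref{sec4}), and cubic kicks generate all polynomial ones. Third, positivity of probabilities under these kicks excludes $\hbar^2<0$ and determines the states (Section \ref{sec6}).

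Several tools have been used before inside quantum mechanics. The description of states by their marginals is that of \cite{BB}, and Section \ref{sec3} uses ideas from \cite{Wer}. Gottesman, Kitaev and Preskill \cite{GKP} obtained cubic gates from photon counting. Their universality is due to Lloyd and Braunstein \cite{LB}, and the limit in Lemma \ref{poly} is a device of bilinear control theory \cite{DN,BP}. Here these constructions have to be carried out before any positive operator is available.

\section{Mechanical theories}\label{sec2}

\subsection{States, measurements and composite systems}

Points of the phase space $\bR^{2n}$ are written $z=(q,p)$, and dual vectors $v=(k,s)$. All masses equal $1$. Let $G_n$ be the group of affine symplectic maps $g=(S,a):z\mapsto Sz+a$, and let $\tau_a$ be the translation by $a$. The group $G_n$ is generated by free motions and by kicks from potentials of degree at most two.

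\begin{definition}
A {\bf mechanical theory} consists of non-empty sets $\sS_n$ of {\bf states} with an action of $G_n$ ($n\geq1$), a set $\sM$ of {\bf measurements} on one degree of freedom containing the {\bf position} $\sq$, and Borel probability measures $P^m_\omega$ on $\bR^n$ for $\omega\in\sS_n$, $m\in\sM^n$. The measure $P^m_\omega$ is the joint law of the outcomes $x_1,\dots,x_n$ of $m_1,\dots,m_n$. We write $\langle f\rangle^m_\omega=\int f\,dP^m_\omega$. The following rules are required.
\begin{itemize}
\item[(R1)] The map $g\mapsto P^m_{g\omega}$ is weakly continuous. Permuting the degrees of freedom permutes measurements and outcomes.
\item[(R2)] {\bf Mixtures}. Given $\omega_1,\dots,\omega_r\in\sS_n$ and positive measures $\mu_i$ on $G_n$ whose masses add up to $1$, there is $\omega\in\sS_n$ with $P^m_{g\omega}=\sum_i\int P^m_{gg'\omega_i}\,d\mu_i(g')$ for all $g,m$.
\item[(R3)] {\bf Independent preparations}. Given $\omega\in\sS_n$ and $\omega'\in\sS_l$, there is $\omega\otimes\omega'\in\sS_{n+l}$ with $P^{(m,m')}_{(g\oplus g')(\omega\otimes\omega')}=P^m_{g\omega}\otimes P^{m'}_{g'\omega'}$ for all $g,g',m,m'$.
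\item[(R4)] {\bf Post-selection}. Given $\omega\in\sS_{n+l}$, $m'\in\sM^l$ and a Borel function $f':\bR^l\to[0,1]$, there are $\lambda\geq0$ and $\omega'\in\sS_n$ with
$\langle f\otimes f'\rangle^{(m,m')}_{(g\oplus1)\omega}=\lambda\langle f\rangle^m_{g\omega'}$
for all $g,m$ and all bounded Borel functions $f$.
\end{itemize}
\end{definition}

Taking $f=1$ in (R4) shows that the outcomes on some degrees of freedom do not depend on what is done to the others. Taking $f'=1$ gives {\bf marginal states}.

\subsection{Newton's law and elementary systems}

The first postulate says that a position measured after a harmonic evolution is the linear function of $z$ predicted by Newton's equations. Its law depends on that function only.
\begin{itemize}
\item[{\bf (N)}] For every $\omega\in\sS_n$ there is a function $\chi_\omega$ on $\bR^{2n}$ such that, for all $g=(S,a)$ and $k\in\bR^n$,
$$\langle e^{ik\cdot x}\rangle^{(\sq,\dots,\sq)}_{g\omega}=e^{iv\cdot a}\chi_\omega(S^Tv),\qquad v=(k,0).$$
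\end{itemize}
Every vector has the form $S^T(k,0)$ with $S$ in the compact group $U(n)\subset Sp(2n,\bR)$. So $\chi_\omega$ is uniquely determined, and it is continuous by (R1). Moreover $|\chi_\omega|\leq\chi_\omega(0)=1$, $\chi_\omega(-v)=\overline{\chi_\omega(v)}$, and
\begin{equation}\label{cov}
\chi_{g\omega}(v)=e^{iv\cdot a}\chi_\omega(S^Tv),\qquad \chi_{\omega\otimes\omega'}=\chi_\omega\otimes\chi_{\omega'}.
\end{equation}

For $n=1$, the function $\chi_\omega$ records the statistics of the generators $kq+sp$ of boosts and translations. In Wigner's approach, followed in \cite{MO2}, the observables of an elementary system are determined by its symmetry group. We use the following counterpart.
\begin{itemize}
\item[{\bf (E)}] If $\omega,\omega'\in\sS_1$ and $\chi_\omega=\chi_{\omega'}$, then $P^m_\omega=P^m_{\omega'}$ for every $m\in\sM$.
\end{itemize}
This concerns one degree of freedom only. \emph{Postulates (N) and (E) are assumed from now on.}

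\subsection{Energy as an observable}

The function $H_F=p^2/2+Fq$ generates the one-parameter subgroup
$$\Phi^F_r(q,p)=(q+rp-Fr^2/2,\ p-Fr)$$
of the Galilei group. Our first form of Noether's principle is the following.
\begin{itemize}
\item[{\bf (G)}] $\sM$ contains measurements $\sE_F$, $F\in\bR$, with these properties.
\begin{itemize}
\item[(G1)] The law of $\sE_F$ is unchanged by $\Phi_r^F$. The translation $\tau_{(a,0)}$ shifts it by $Fa$.
\item[(G2)] The law of $\sE_0$ is that of $p^2/2$, where $p$ has characteristic function $\chi_\omega(0,\cdot)$.
\item[(G3)] For a particle in the plane, the law of the total energy $x_1+x_2$ under $P_\omega^{(\sE_{F_1},\sE_{F_2})}$ is unchanged when the state and the vector $(F_1,F_2)$ undergo the same spatial rotation.
\end{itemize}
\end{itemize}
The second form concerns the oscillator $h=(q^2+p^2)/2$. We write $h_j=h(q_j,p_j)$.
\begin{itemize}
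\item[{\bf (O)}] $\sM$ contains a measurement $\sE$ with outcomes in $[0,\infty)$ and these properties.
\begin{itemize}
\item[(O1)] For each sign, the law of $x_1\pm x_2$ under $P_\omega^{(\sE,\sE)}$ is unchanged by every $S\in Sp(4,\bR)$ which preserves $h_1\pm h_2$.
\item[(O2)] There is a {\bf ground state} $\Omega\in\sS_1$, that is, a state with $P^\sE_\Omega=\delta_0$. All ground states have the same function $\chi$.
\end{itemize}
\end{itemize}
In circular coordinates, $h_1+h_2$ and $h_1-h_2$ are the energy and the angular momentum of a planar oscillator. Classical mechanics, and quantum mechanics with any $\hbar>0$, satisfy all these postulates.

\section{Fourier analysis of states}\label{sec3}

We put $\widehat W(v)=\int e^{iv\cdot z}W(z)\,dz$. Let $A$ be the algebra of Fourier transforms $u=\widehat{W_u}$ of integrable functions, with $\|u\|_A=\|W_u\|_1$. This norm is invariant under linear changes of variables. Let $A_c$ consist of the compactly supported elements of $A$, and $A_{loc}$ of the functions which locally coincide with elements of $A$. Smooth functions and Fourier transforms of finite measures belong to $A_{loc}$. We use the local {\bf Wiener--L\'evy theorem} \cite{ReS}: if $u\in A$ and $\Psi$ is holomorphic near $u(v_0)$, then $\Psi\circ u$ coincides near $v_0$ with an element of $A$.

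\begin{lemma}\label{lin}
If a finite linear combination $\sum c_i\chi_{\omega_i}$ with $\omega_i\in\sS_n$ vanishes, then $\sum c_iP^m_{\omega_i}=0$ for every $m\in\sM^n$.
\end{lemma}
\begin{proof} See Appendix \ref{app}. \end{proof}

Let $\cV_n$ be the complex span of the functions $\chi_\omega$. By the lemma, $P^m_u$ and $\langle f\rangle^m_u$ are defined and linear in $u\in\cV_n$. Put $\theta(k,s)=(-k,s)$.

\begin{lemma}\label{het}
For $\omega,\nu\in\sS_n$, the function $\chi_\omega\cdot(\chi_\nu\circ\theta)$ is the Fourier transform of a probability measure.
\end{lemma}
\begin{proof}
The graph of $\theta$ is Lagrangian in $\bR^{4n}$. Hence there is $S\in Sp(4n,\bR)$ with $S^T(v,0)=(v,\theta v)$ for $v\in\bR^{2n}$. The measure is the law of the positions in the state $S(\omega\otimes\nu)$.
\end{proof}

No regularity of the states has been assumed. What we need is automatic.

\begin{proposition}\label{reg}
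The following facts hold.
\begin{itemize}
\item[(a)] $\chi_\omega\in A_{loc}$ for every state $\omega$.
\item[(b)] $A_c(\bR^{2n})\subset\cV_n$. For every compact set $K$ there is $C_K$ such that the total variation of $P^m_u$ is at most $C_K\|u\|_A$ whenever $u\in A_c$ is supported in $K$.
\end{itemize}
\end{proposition}
\begin{proof} See Appendix \ref{app}. \end{proof}

A state is {\bf regular} if $\chi_\omega\in A_c$. It then has a real continuous {\bf Wigner function} $W_\omega:=W_{\chi_\omega}\in L^1\cap L^2$. Fix $d\in C_c^\infty(\bR)$ which is the Fourier transform of a probability density, and put $d_\epsilon(v)=\prod_jd(\epsilon v_j)$. A random translation turns any state $\omega$ into a state $\omega^\epsilon$ with $\chi_{\omega^\epsilon}=\chi_\omega d_\epsilon$. This state is regular by (a). By (R1), $P^m_{\omega^\epsilon}\to P^m_\omega$ weakly as $\epsilon\to0$.

\begin{definition}
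Let $m\in\sM$ and let $f$ be a bounded Borel function. A bounded continuous function $e$ on $\bR^2$ is the {\bf symbol} of $(m,f)$ if $\langle f\rangle^m_u=\int eW_u$ for all $u\in A_c(\bR^2)$.
\end{definition}

By (N), the symbol of $(\sq,e^{ikx})$ is $e^{ikq}$.

\begin{lemma}\label{prod}
If $e_j$ is the symbol of $(m_j,f_j)$, then
$\langle f_1\otimes\dots\otimes f_n\rangle^m_u=\int(e_1\otimes\dots\otimes e_n)W_u$ for all $u\in A_c(\bR^{2n})$.
\end{lemma}
\begin{proof}
By (R3) this holds when $u$ is a product of elements of $A_c(\bR^2)$. In general, approximate $W_u$ in $L^1$ by sums of products. Multiply their Fourier transforms by a fixed product cutoff equal to $1$ on the support of $u$, and apply Proposition \ref{reg}(b).
\end{proof}

\section{The cone of states and cubic kicks}\label{sec4}

\subsection{Admissible multipliers}

For $W$ in the real space $L^2(\bR^{2n})$ put $\tW(q,s)=\int e^{is\cdot p}W(q,p)\,dp$.

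\begin{definition}
$\cK_n$ is the $L^2$-closure of the set of non-negative multiples of Wigner functions of regular states. A bounded measurable function $M(q,s)$ with $M(q,-s)=\overline{M(q,s)}$ is {\bf admissible} if the map $\tW\mapsto M\tW$ sends $\cK_n$ into itself.
\end{definition}

Let $\cC_n$ be the set of Borel functions $\chi$ with $|\chi|\leq1$ and $\chi d_\epsilon\in\widehat{\cK_n}$ for all $\epsilon>0$.

\begin{lemma}\label{cone}
The following facts hold.
\begin{itemize}
\item[(a)] $\cK_n$ is a weakly closed convex cone, invariant under $G_n$.
\item[(b)] $\int\tW\,\tW'\,dq\,ds\geq0$ for $W,W'\in\cK_n$. Equivalently, $\int W(q,p)W'(q,-p)\,dq\,dp\geq0$.
\item[(c)] $\cC_n$ contains every $\chi_\omega$ and is closed under pointwise limits of sequences. Moreover $\cC_n\cap L^2\subset\widehat{\cK_n}$.
\item[(d)] Admissibility is preserved by products, by weak$^*$ limits of bounded sequences, and by the substitutions $(q,s)\mapsto(Lq+a,Ls)$ with $L\in GL(n,\bR)$.
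\item[(e)] For $n=1$, a continuous admissible function $M(s)$ of $s$ alone is positive definite.
\end{itemize}
\end{lemma}
\begin{proof}
(a) follows from (R2) and (\ref{cov}), since closed convex sets are weakly closed.

(b) For regular states the integral is a positive multiple of $\int\chi_\omega\cdot(\chi_\nu\circ\theta)$. The integrand is integrable and positive definite by Lemma \ref{het}, so the integral is non-negative.

(c) follows by dominated convergence.

(d) follows from (a). The substitution is conjugation by $(q,p)\mapsto(Lq+a,(L^T)^{-1}p)$.

(e) The function $e^{ibs-\epsilon s^2}$ is admissible, because it describes a random boost. Let $\omega$ be regular, and put
$$I(s)=\int\tW_\omega(q,s)^2\,dq=\frac1{2\pi}\int\chi_\omega(k,s)\chi_\omega(-k,s)\,dk.$$
This function is bounded and continuous, and $I(0)>0$. Apply (b) to $W_\omega(\lambda q,p/\lambda)$ and to its image under the multiplier $M(s)e^{ibs-\epsilon s^2}$. We obtain $\int M(s)e^{ibs-\epsilon s^2}I(\lambda s)\,ds\geq0$. Letting $\lambda\to0$ shows that $M(s)e^{-\epsilon s^2}$ has non-negative Fourier transform. Now let $\epsilon\to0$.
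\end{proof}

\subsection{A measurement produces a force}

A {\bf derived measurement} $Y$ consists of an element of $G_1$, followed by a measurement in $\sM$, followed by an affine function of the outcome. Symbols of functions of $Y$ are defined as before.

\begin{proposition}\label{gadget}
Let $\beta\in\bR$, and let $c$ be continuous with $c(0)=1$ and $c(-t)=\overline{c(t)}$. Let $Y_N$ be derived measurements. Suppose that, for each $t$, the function $e^{itY_N}$ has a symbol $e_{N,t}$ for large $N$, and that
$$e_{N,t}(q,p)\to c(t)e^{it(p+\beta q^2)}$$
boundedly and pointwise in $(q,p)$. Then $|c|\leq1$, and $M(q,s)=c(s_1)e^{i\beta s_1q_1^2}$ is admissible for every $n$.
\end{proposition}
\begin{proof}
Take regular states $\omega\in\sS_n$ and $\nu\in\sS_1$. Denote by $(Q,P)$ the coordinates of the auxiliary degree of freedom. Apply to $\omega\otimes\nu$ the symplectic map $Q\mapsto Q+q_1$, $p_1\mapsto p_1-P$. Measure $Y_N$ on the auxiliary degree of freedom and boost $p_1$ by the outcome.

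If the outcome is first rounded to finitely many values, (R4) and (R2) show that this procedure prepares a state in $\sS_n$. Remove the rounding and use Lemma \ref{cone}(c). We find that $\cC_n$ contains the function $\chi_N$ whose value at $v$ is the expectation of $e^{iv\cdot z}e^{is_1Y_N}$ in the coupled state. Here $v\cdot z$ is measured as a position after a symplectic map. By Lemma \ref{prod}, for fixed $v$ and large $N$,
$$\chi_N(v)=\int e^{iv\cdot z-is_1P}\,e_{N,s_1}(Q+q_1,P)\,W_\omega(z)W_\nu(Q,P)\,dz\,dQ\,dP.$$
In the limit $N\to\infty$ the variable $P$ cancels from the exponent. So only the position distribution of $\nu$ remains. Squeezing $\nu$ makes this distribution converge to $\delta_0$. Hence $\cC_n$ contains
$$v\mapsto c(s_1)\int e^{iv\cdot z+i\beta s_1q_1^2}W_\omega(z)\,dz.$$
This is the Fourier transform in $q$ of $M\tW_\omega$. It is square integrable, because $\tW_\omega$ vanishes for large $|s|$. Thus $M$ maps the generators of $\cK_n$ into $\cK_n$.

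A random boost preserves regularity, so the bounded function $M_\epsilon=d(\epsilon s_1)M$ is admissible. For $n=1$, so is $M_\epsilon(q,s)M_\epsilon(-q,-s)=|d(\epsilon s)c(s)|^2$. By Lemma \ref{cone}(e) this function is at most $1$. Therefore $|c|\leq1$, and $M$ is admissible by density.
\end{proof}

\section{Emergence of Planck's constant}\label{sec5}

We show that each of (G) and (O) implies the following property.
\begin{itemize}
\item[{\bf (K)}] There is $\alpha\in\bR$ such that $\exp i(s_1q_1^2/2+\alpha s_1^3)$ is admissible for every $n$.
\end{itemize}

\subsection{Energy in a uniform field}

\begin{proposition}\label{propG}
Assume {\rm(G)}. Then {\rm(K)} holds. With the same $\alpha$, the symbol of $(\sE_F,e^{itx})$ is
$$\widehat{\gamma_F}(t)\exp\big(itH_F+i\alpha F^2t^3\big),$$
where the $\gamma_F$ are probability measures with $\gamma_0=\delta_0$ and $\gamma_{F_1}*\gamma_{F_2}=\gamma_{\sqrt{F_1^2+F_2^2}}$.
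\end{proposition}
\begin{proof}
\emph{Step 1: the form of the symbol.} Fix $t,F\neq0$. By Proposition \ref{reg}(b), $\Lambda(u)=\langle e^{itx}\rangle^{\sE_F}_u$ defines a distribution on $\bR^2$. By (G1), $\Lambda(e^{iak}u)=e^{itFa}\Lambda(u)$. Differentiating in $a$ gives $(k-tF)\Lambda=0$. So $\Lambda(u)=\Lambda_0(u(tF,\cdot))$ for a distribution $\Lambda_0$ on $\bR$.

The flow $\Phi^F_r$ sends $u$ to $e^{-i(kFr^2/2+sFr)}u(k,s+rk)$. Differentiating the invariance of $\Lambda$ at $r=0$ gives $t\Lambda_0'+is\Lambda_0=0$, whose solutions form a space of dimension one. The non-zero functional $u\mapsto\int e^{itH_F}W_u$ has the same two covariance properties. Therefore
\begin{equation}\label{sym}
\langle e^{itx}\rangle_u^{\sE_F}=c_F(t)\int e^{itH_F}W_u
\end{equation}
for a number $c_F(t)$. This extends from $C_c^\infty$ to $A_c$ by mollification and Proposition \ref{reg}(b). It also holds for $t=0$ with $c_F(0)=1$, and for $F=0$ with $c_0=1$, by (G2).

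For fixed $u$, the expectation and the integral in (\ref{sym}) are continuous in $t$. At any given $t$ the integral is non-zero for some $u$ with $W_u$ real. So $c_F$ is continuous and $c_F(-t)=\overline{c_F(t)}$. Finally, rotate $(F_1,F_2)$ to the first axis. Then (G3) and Lemma \ref{prod} give
\begin{equation}\label{mult}
c_{F_1}c_{F_2}=c_{\sqrt{F_1^2+F_2^2}}.
\end{equation}

\emph{Step 2: kicks.} Let $F>0$. Apply $(q,p)\mapsto(p,-q)$, measure $\sE_F$ and divide the outcome by $F$. For this derived measurement $Y$, the symbol of $e^{itY}$ is $c_F(t/F)e^{it(p+q^2/2F)}$. Apply Proposition \ref{gadget} with $Y_N=Y$, and rescale $(q_1,s_1)$ by $\lambda F$. We find that
$$M_{F,\lambda}=c_F(\lambda s_1)\exp\big(iF^2\lambda^3s_1q_1^2/2\big)$$
is admissible for all real $\lambda\neq0$ and all $n$. In particular $|c_F|^2=M_{F,1}M_{F,-1}$ is positive definite.

By (\ref{mult}), $|c_1|^2$ is an infinitely divisible characteristic function, so it has no zeros. Write $c_1=e^\varphi$ with $\varphi$ continuous and $\varphi(0)=0$. Then (\ref{mult}) gives $c_F=e^{F^2\varphi}$ whenever $F^2$ is rational.

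\emph{Step 3: the cubic term.} Let $\lambda\in\{1,2,3\}$ and let $w>0$ be rational. The dependence on $q$ cancels in the product
$$M_{\sqrt w,\lambda}\,M_{\sqrt{w\lambda^3},-1}=\exp\big(w[\varphi(\lambda s)+\lambda^3\varphi(-s)]\big).$$
This product is therefore positive definite for every such $w$. The L\'evy--Khintchine formula implies $\varphi(\lambda s)+\lambda^3\varphi(-s)=O(s^2)$ at infinity.

The case $\lambda=1$ gives $\operatorname{Re}\varphi=O(s^2)$. Put $a(s)=\operatorname{Im}\varphi(s)/s^3$ for $s>0$. The other two cases give
$$a(2s)-a(s)=O(1/s),\qquad a(3s)-a(s)=O(1/s).$$
So $a_\infty(s)=\lim_ja(2^js)$ exists locally uniformly on $(0,\infty)$, and $a(s)-a_\infty(s)=O(1/s)$. The continuous function $a_\infty$ is invariant under multiplication of $s$ by $2$ and by $3$. Since $\log2/\log3$ is irrational, it is a constant $\alpha$. We have proved
$$\varphi(s)=i\alpha s^3+O(s^2)\qquad(|s|\to\infty).$$

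Take $\lambda=2^j$ and $F^2=2^{-3j}$. Then $M_{F,\lambda}\to\exp i(s_1q_1^2/2+\alpha s_1^3)$ boundedly and pointwise, which proves (K). By rescaling, $\exp(-iF^2(sq^2/2+\alpha s^3))$ is admissible for every $F$. Its product with $M_{F,1}$ is $c_F(s)e^{-i\alpha F^2s^3}$. By Lemma \ref{cone}(e) and Bochner's theorem, this equals $\widehat{\gamma_F}(s)$ for a probability measure $\gamma_F$. The case $F<0$ and the convolution identity follow from (\ref{mult}).
\end{proof}

\subsection{Energy of an oscillator}

\begin{proposition}\label{propO}
Assume {\rm(O)}. There is $\hbar\geq0$ such that $\chi_\Omega(v)=e^{-\hbar|v|^2/4}$ and {\rm(K)} holds with $\alpha=\hbar^2/24$. After multiplying the outcome of $\sE$ by a positive constant, the following facts hold in the states $\tau_z\Omega$.
\begin{itemize}
\item[(a)] If $\hbar=0$, the outcome is $h(z)$ almost surely.
\item[(b)] If $\hbar>0$, the outcome is $\hbar$ times a Poisson variable of mean $h(z)/\hbar$.
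\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: the ground state.} The group $U(2)$ preserves $h_1+h_2$. By (O1) and positivity of the outcomes, the marginals of $U(\Omega\otimes\Omega)$ are ground states for all $U\in U(2)$. Identify $\bR^2$ with $\bC$. Then (O2) gives $\chi_\Omega(av)\chi_\Omega(bv)=\chi_\Omega(v)$ whenever $|a|^2+|b|^2=1$. As in Maxwell's derivation of his distribution, $\chi_\Omega(v)=e^{-\kappa|v|^2/2}$ with $\kappa\geq0$. Put $\hbar=2\kappa$.

For $\beta\geq0$ let $L_\beta(z)=\langle e^{-\beta x}\rangle^\sE_{\tau_z\Omega}>0$. The function $\chi_{\Omega\otimes\Omega}$ is $U(2)$-invariant. So Lemma \ref{lin} and (O1) show that $L_\beta(z_1)L_\beta(z_2)$ depends only on $h(z_1)+h(z_2)$. Hence
$$L_\beta=e^{-\psi(\beta)h}$$
with $\psi$ continuous and $\psi(0)=0$. For $\beta>0$ we have $\psi(\beta)>0$, since otherwise every $\tau_z\Omega$ would be a ground state.

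Each $u\in A_c(\bR^2)$ equals $\widehat\mu\,\chi_\Omega$ with $\mu\in L^1$. A symbol can therefore be checked on the states $\tau_z\Omega$. A Gaussian integration shows that, when $\kappa\psi(\beta)<1$, the symbol of $(\sE,e^{-\beta x})$ is
\begin{equation}\label{osc}
\frac1{1-\kappa\psi(\beta)}\exp\Big(-\frac{\psi(\beta)\,h}{1-\kappa\psi(\beta)}\Big).
\end{equation}

\emph{Step 2: the spectrum.} Let $S_r$ multiply $q_1\pm q_2$ by $e^{\pm r}$ and $p_1\pm p_2$ by $e^{\mp r}$. It preserves $h_1-h_2$.

Suppose $\kappa=0$ and let $z=(a,0)$. By (O1) and Lemma \ref{lin}, the law of $x_1-x_2$ in $\tau_z\Omega\otimes\tau_z\Omega$ is unchanged when $z$ is replaced by $e^rz$. Letting $r\to-\infty$ gives $x_1=x_2$ almost surely. These variables are independent, hence constant. So $\psi$ is linear, which proves (a).

Suppose $\kappa>0$. By (O1), $x_1=x_2$ almost surely in the state $S_r(\Omega\otimes\Omega)$. Its Wigner function is Gaussian. The variances of $q_j$ and $p_j$ equal $\kappa\cosh2r$, and the only non-zero covariances are those of $q_1,q_2$ and of $p_1,p_2$, equal to $\pm\kappa\sinh2r$. Apply Lemma \ref{prod} and (\ref{osc}) to its regularisations and pass to the limit. With $w=1-2\kappa\psi$ we obtain, for small $\beta_1,\beta_2\geq0$,
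$$\langle e^{-\beta_1x_1-\beta_2x_2}\rangle=\Big(1+\sinh^2r\,\big(1-w(\beta_1)w(\beta_2)\big)\Big)^{-1}.$$
The left side depends only on $\beta_1+\beta_2$. Therefore $w(\beta_1)w(\beta_2)=w(\beta_1+\beta_2)$, and $w(\beta)=e^{-\epsilon\beta}$ for small $\beta$, with $\epsilon>0$. Rescale the outcome so that $\epsilon=\hbar$. Then $\psi(\beta)=(1-e^{-\hbar\beta})/\hbar$ for small $\beta$. A Laplace transform is determined by its values on an interval, so (b) follows.

\emph{Step 3: from the oscillator to the uniform field.} By (a), (b) and the same Gaussian integration, the symbol of $(\sE,e^{itx})$ for $|\hbar t|<\pi$ is
$$\frac2{1+e^{i\hbar t}}\exp\Big(\frac{2i}\hbar\tan\frac{\hbar t}2\;h\Big),$$
read as $e^{ith}$ when $\hbar=0$. For $\eta>0$ put $g_\eta(q,p)=(q/\sqrt\eta,\sqrt\eta\,(p+\eta^{-2}))$, so that
$$\eta\,h\circ g_\eta=p+q^2/2+\eta^2p^2/2+1/(2\eta^2).$$
Let $Y_\eta$ apply $g_\eta$, measure $\sE$, and return $\eta x-1/(2\eta^2)$. We have
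$$\tfrac2\hbar\tan\tfrac{\hbar\eta t}2=\eta\big(t+\hbar^2\eta^2t^3/12+O(\eta^4)\big).$$
So the symbol of $e^{itY_\eta}$ converges boundedly and pointwise to $e^{i\hbar^2t^3/24}e^{it(p+q^2/2)}$ as $\eta\to0$. Proposition \ref{gadget} gives (K).
\end{proof}

\section{Reduction to the classical or to the complex Hilbert space case}\label{sec6}

\subsection{Polynomial kicks and the sign of $\hbar^2$}

Assume (K), and choose $\hbar\in[0,\infty)\cup i(0,\infty)$ with $\hbar^2=24\alpha$. For a real polynomial $V$ on $\bR^n$ put
$$D_V(q,s)=\frac{V(q+\hbar s/2)-V(q-\hbar s/2)}\hbar,$$
read as $s\cdot\nabla V(q)$ when $\hbar=0$. In all cases $D_V$ is a real polynomial, odd in $s$. For $V=q_1^3/6$ it equals $s_1q_1^2/2+\alpha s_1^3$.

\begin{lemma}\label{poly}
The function $e^{iD_V}$ is admissible for every real polynomial $V$.
\end{lemma}
\begin{proof}
Let $\cP$ be the set of $V$ such that $e^{ibD_V}$ is admissible for all real $b$. By Lemma \ref{cone}(d), it is a vector space invariant under invertible affine substitutions. It contains $q_1^3$ by (K) and rescaling.

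We claim that $V(q_1)\in\cP$ implies $V'(q_1)^2\in\cP$. Write $D=D_V$ and drop the index $1$. Free motion for a time $r$ acts on $\tW$ as $\exp(ir\partial_q\partial_s)$. Hence $\cK_n$ is preserved by
$$e^{-iND}\exp(ibN^{-2}\partial_q\partial_s)\,e^{iND}=e^{ibB_N},\qquad B_N=(N^{-1}\partial_q+i\partial_qD)(N^{-1}\partial_s+i\partial_sD).$$
On $C_c^\infty$, the operators $B_N$ converge as $N\to\infty$ to multiplication by
$$-\partial_qD\,\partial_sD=-\tfrac12D_{V'^2}.$$
All these operators are essentially selfadjoint on $C_c^\infty$. Convergence on a common core implies strong convergence of the unitary groups \cite[Theorems VIII.21 and VIII.25]{RS}. This proves the claim.

So $\cP$ contains polynomials in $q_1$ of degrees $3,4,6,10,\dots$. Finite differences give all polynomials in $q_1$. Linear substitutions give all powers of linear forms, and these span all polynomials.
\end{proof}

\begin{proposition}\label{sign}
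The constant $\alpha$ is non-negative.
\end{proposition}
\begin{proof}
Suppose $\hbar=i\ell$ with $\ell>0$, and take $n=1$. Then $D_V=(2/\ell)\operatorname{Im}V(q+i\ell s/2)$. Consider the two rectangles $|\operatorname{Re}\zeta|\leq j$, $1/j\leq\pm\operatorname{Im}\zeta\leq j$. Their union has connected complement. By Runge's theorem there is a polynomial $V_j$ within $1/j$ of the constants $\pm i\pi\ell/2$ on them. Averaging $V_j(\zeta)$ with $\overline{V_j(\bar\zeta)}$ makes its coefficients real. Then $e^{iD_{V_j}}\to-1$ almost everywhere. So the constant $-1$ is admissible, contradicting Lemma \ref{cone}(e).
\end{proof}

\subsection{The structure of the cones}

For $\hbar>0$, associate with $W$ the operator $\rho$ on $L^2(\bR^n,\bC)$ with kernel
$$\rho(q+\hbar s/2,\,q-\hbar s/2)=\tW(q,s).$$
Up to a constant factor, this is an isometry from the real space $L^2(\bR^{2n})$ onto the selfadjoint Hilbert--Schmidt operators. It turns the action of $g\in G_n$ into conjugation by the Weyl--metaplectic unitary $U_g$ \cite{Fol}. We write $\hat q$ and $\hat p=-i\hbar\nabla$ for the canonical operators.

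\begin{proposition}\label{cones}
The following facts hold.
\begin{itemize}
\item[(a)] If $\hbar>0$, then $\cK_n$ is the cone of all positive Hilbert--Schmidt operators.
\item[(b)] If $\hbar=0$, then $\cK_n$ is the cone of all non-negative functions in $L^2(\bR^{2n})$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $\cT$ be the set of bounded operators $T$ with $T\cK_nT^*\subset\cK_n$. It is closed under products and scalar multiples. It is also closed under weak limits of bounded sequences, since then $T_j\rho T_j^*\to T\rho T^*$ weakly in the Hilbert--Schmidt space.

The multiplier $e^{iD_V}$ is conjugation by $e^{iV(\hat q)/\hbar}$. Every real measurable function is an almost everywhere limit of polynomials. So Lemma \ref{poly} gives $e^{iV(\hat q)}\in\cT$ for all real measurable $V$. The functions $\exp(iV(q)\operatorname{sign}\sin jq_1)$ converge weak$^*$ to $\cos V$. Hence $f(\hat q)\in\cT$ for every bounded measurable $f$. The Fourier transform is some $U_g$ up to a phase, so $f(\hat p)\in\cT$ as well.

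Let $a,b\in L^2\cap L^\infty$. The operator with kernel $a(x)e^{-\epsilon|x-y|^2}\overline{b(y)}$ has the form $a(\hat q)f(\hat p)\bar b(\hat q)$. It converges in norm to $|a\rangle\langle b|$ as $\epsilon\to0$. We conclude that
\begin{equation}\label{rank}
\langle b|\rho b\rangle\,|a\rangle\langle a|\in\cK_n\qquad\text{for all }\rho\in\cK_n.
\end{equation}

The operator of a regular state has a continuous kernel whose diagonal has integral $1$. So it is not negative semidefinite, and some number $\langle b|\rho b\rangle$ is positive. If another such number were negative, then $\cK_n$ would contain both $|a\rangle\langle a|$ and $-|a\rangle\langle a|$. For real $a\neq0$ the corresponding $\tW$ is real, and this contradicts Lemma \ref{cone}(b). Thus every element of $\cK_n$ is positive. By (\ref{rank}), closedness and convexity, $\cK_n$ contains all positive Hilbert--Schmidt operators.

(b) By polynomial approximation, $e^{is\cdot\nabla V}$ is admissible for every smooth real $V$. Choose $V$ whose critical set is a given closed ball $B$. By the Riemann--Lebesgue lemma, $e^{ijs\cdot\nabla V}\to1_B(q)$ weak$^*$. Exchanging $q$ and $p$ symplectically, we see that $\cK_n$ is invariant under multiplication by $1_B(q)1_{B'}(p)$ for all balls $B,B'$.

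A regular Wigner function $W$ is continuous and positive somewhere. Translating and cutting off gives, for every small ball $B$ centred at $0$, an element of $\cK_n$ which is positive on $B\times B$ and zero elsewhere. If $W$ were negative somewhere, we would also obtain a negative element of this kind. The pair would contradict Lemma \ref{cone}(b). So all elements of $\cK_n$ are non-negative. After normalisation, the positive elements just constructed form an approximate identity. Their convolutions with non-negative functions in $C_c$ lie in $\cK_n$, and these are dense in the non-negative cone.
\end{proof}

\subsection{The classification theorem}

We use the {\bf quantum Bochner theorem} of Kastler, Loupias and Miracle-Sole \cite[Chapter V]{Hol}. Let $\sigma$ be the symplectic form. A continuous function $\chi$ with $\chi(0)=1$ equals $\chi_\rho(v):=\tr(\rho\,e^{i(k\cdot\hat q+s\cdot\hat p)})$ for a density operator $\rho$ if and only if all the matrices $[\chi(v_j-v_l)e^{i\hbar\sigma(v_j,v_l)/2}]$ are positive semidefinite. The operator $\rho$ is then unique.

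\begin{theorem}\label{main}
Consider a mechanical theory which satisfies {\rm(N)}, {\rm(E)}, and at least one of {\rm(G)} and {\rm(O)}. There is a unique $\hbar\geq0$ such that the following facts hold for every $n$.
\begin{itemize}
\item[(a)] If $\hbar=0$, every $\chi_\omega$ is the Fourier transform of a probability measure on $\bR^{2n}$. These measures form a weakly dense convex set of probability measures.
\item[(b)] If $\hbar>0$, every $\chi_\omega$ equals $\chi_{\rho_\omega}$ for a unique density operator $\rho_\omega$ on the complex Hilbert space $L^2(\bR^n,\bC)$. Furthermore:
\begin{itemize}
\item[(i)] $\rho_{g\omega}=U_g\rho_\omega U_g^*$ and $\rho_{\omega\otimes\omega'}=\rho_\omega\otimes\rho_{\omega'}$;
\item[(ii)] the $\rho_\omega$ form a convex set which is dense, in trace norm, in the set of all density operators;
\item[(iii)] every $m\in\sM$ is represented by a positive operator valued measure $\Pi^m$ on $L^2(\bR,\bC)$, and for $m\in\sM^n$
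$$P^m_\omega(B_1\times\dots\times B_n)=\tr\big(\rho_\omega\,\Pi^{m_1}(B_1)\otimes\dots\otimes\Pi^{m_n}(B_n)\big).$$
\end{itemize}
\item[(c)] Under {\rm(G)}, $\sE_F$ is the measurement of $\hat p^2/2+F\hat q$, or of the function $H_F$ if $\hbar=0$, with an independent error of law $\gamma_F$ added to the outcome.
\item[(d)] Under {\rm(O)}, up to a positive factor, $\sE$ is the measurement of $(\hat q^2+\hat p^2-\hbar)/2$, or of the function $h$ if $\hbar=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Propositions \ref{propG}, \ref{propO} and \ref{sign} give (K) with $\alpha=\hbar^2/24$ and $\hbar\geq0$. So Proposition \ref{cones} applies.

\emph{States.} Let $\omega$ be regular. If $\hbar=0$, then $W_\omega$ is a probability density. If $\hbar>0$, it corresponds to a positive operator whose continuous kernel has diagonal of integral $1$. This is a density operator, with characteristic function $\chi_\omega$. For a general state, $\chi_\omega$ is continuous and is the pointwise limit of $\chi_{\omega^\epsilon}$. The classical or quantum Bochner theorem then gives the required representation. Item (b)(i) follows from (\ref{cov}), and convexity follows from (R2).

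\emph{Density.} Suppose $\hbar>0$ and let $\pi$ be a rank-one projection. By Proposition \ref{cones} there are states $\omega_j$ and numbers $\lambda_j>0$ with $\lambda_j\rho_{\omega_j}\to\pi$ in Hilbert--Schmidt norm. The traces need not converge, and we correct this by post-selection.

Take a regular $\nu\in\sS_{2n}$, with coordinates $Q,P\in\bR^{2n}$. Choose $f\in C_c(\bR^{2n})$ with $0\leq f\leq1$ and $\tr(\rho_\nu f(\hat Q))>0$. Let $g_r\in G_{3n}$ be the flow of the Hamiltonian $z\cdot P$. It sends $Q$ to $Q+rz+r^2JP/2$, where $J$ is the standard symplectic matrix. Define a positive map by the partial trace
$$\Gamma_r(\rho)=\tr_2\big[(I\otimes f(\hat Q))\,U_{g_r}(\rho\otimes\rho_\nu)U_{g_r}^*\big].$$
The joint laws of positions are already known to be the quantum ones. So (R4) shows that $\Gamma_r(\rho_\omega)$ is a multiple of some $\rho_{\omega'}$. The operator $\Gamma_r^*(I)$ has Weyl symbol
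$$e_r(z)=\int f(Q+rz+r^2JP/2)\,W_\nu(Q,P)\,dQ\,dP,$$
which is in $L^2$ for $r\neq0$. Thus $\Gamma_r^*(I)$ is Hilbert--Schmidt. So is $\Gamma_r^*(\pi)$, because $0\leq\Gamma_r^*(\pi)\leq\Gamma_r^*(I)$. Consequently, for small $r\neq0$,
$$\frac{\tr(\pi\,\Gamma_r(\rho_{\omega_j}))}{\tr\Gamma_r(\rho_{\omega_j})}\longrightarrow\frac{\tr(\pi\,\Gamma_r(\pi))}{\tr\Gamma_r(\pi)}\qquad(j\to\infty).$$
The right side tends to $1$ as $r\to0$. Hence $\pi$ is a trace-norm limit of states of the theory, and (b)(ii) follows by convexity.

For $\hbar=0$, use the same procedure. Replace the state $\pi$ by a probability density in $C_c(B)$, where $B$ is any open ball, and replace the test $\pi$ by $1_B$. We have $0\leq\Gamma_r^*(1_B)\leq e_r\in L^2$, so we obtain states giving $B$ a probability arbitrarily close to $1$. The weak closure of the states thus contains all point masses. This proves (a).

\emph{Uniqueness.} Suppose the representation and the density held for two values $\hbar'<\hbar$. The Gaussian $e^{-\hbar'|v|^2/4}$ would be a pointwise limit of functions $\chi_\omega$. It would then be the characteristic function of a density operator for $\hbar$, against the uncertainty relation.

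\emph{Measurements.} Let $\hbar>0$ and $m\in\sM^n$. For density operators $\rho,\rho'$, the function $\chi_\rho\cdot(\chi_{\rho'}\circ\theta)$ is integrable, and it is positive definite by the proof of Lemma \ref{het}. So it has norm $1$ in $A$. The function $d_\epsilon\circ\theta$ is the characteristic function of an operator with Schwartz kernel, which is a linear combination of four density operators. Hence $\rho\mapsto\chi_\rho d_\epsilon$ is bounded from the trace class to $A$.

By Proposition \ref{reg}(b), for each bounded continuous $f$ there is a bounded operator $\Pi_\epsilon(f)$ with $\langle f\rangle^m_{\omega^\epsilon}=\tr(\rho_\omega\Pi_\epsilon(f))$. By (b)(ii), $0\leq f\leq1$ implies $0\leq\Pi_\epsilon(f)\leq I$. As $\epsilon\to0$, the expectations converge on a dense set of states. So $\Pi_\epsilon(f)$ converges ultraweakly to an operator $\Pi(f)$ with $\langle f\rangle^m_\omega=\tr(\rho_\omega\Pi(f))$. The Riesz theorem gives a positive operator valued measure representing $P^m_\omega$, and it is normalised by (b)(ii). It agrees with the tensor product of the $\Pi^{m_j}$ on product states, by (R3). These span a dense subspace of the trace class, which proves (b)(iii).

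\emph{Energies.} For $\hbar=0$, items (c) and (d), including the joint laws, follow from Propositions \ref{propG} and \ref{propO}, Lemma \ref{prod} and regularisation.

Let $\hbar>0$ and $F\neq0$. Then $\hat p^2/2+F\hat q=U(F\hat q)U^*$ with $U=e^{i\hat p^3/6\hbar F}$. The Weyl symbol of $e^{it(\hat p^2/2+F\hat q)}$ is therefore
$$\exp\Big(itFq+i\,\frac{(p+\hbar tF/2)^3-(p-\hbar tF/2)^3}{6\hbar F}\Big)=\exp\big(itH_F+i\hbar^2F^2t^3/24\big).$$
The last expression is also correct for $F=0$. Compare it with Proposition \ref{propG} on the operators $\rho$ with $\chi_\rho\in C_c^\infty$, which are dense in the trace class. This gives (c).

Under (O), the $\rho_{\tau_z\Omega}$ are the coherent states. By Proposition \ref{propO}(b), $\Pi^\sE$ and the spectral measure of $(\hat q^2+\hat p^2-\hbar)/2$ have the same expectations in them. Such expectations determine a bounded operator, which gives (d).
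\end{proof}

\begin{remark}\mbox{}

\noindent{\bf (a)} The theorem covers any theory formulated in real or quaternionic Hilbert spaces, with any rule of composition, which obeys the postulates. Unless it is classical, its statistics are those of the complex theory. By (b)(ii) it cannot be confined to a real part of that theory.

\noindent{\bf (b)} The errors in item (c) cannot be removed from the statement. Adding any family $\gamma_F$ as in Proposition \ref{propG} to the classical or quantum energies preserves all the postulates.

\noindent{\bf (c)} A postulate on the energy is needed. The mixtures of Gaussian quantum states, with $\sM=\{\sq\}$, form a mechanical theory satisfying (N) and (E); compare \cite{BRS}. Its states are dense neither in the classical nor in a quantum state space.

\noindent{\bf (d)} Item (d) fails without (E). Let each degree of freedom consist of two quantum oscillators whose Planck constants have irrational ratio. Let $\sq$ be $(\hat q'+\hat q'')/\sqrt2$ and let $\sE$ be the sum of their excitation energies. Let $(S,a)$ act on both oscillators as $(S,a/\sqrt2)$. The remaining requirements (N) and (O) hold, but the energy levels are not equally spaced.

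\noindent{\bf (e)} The sawtooth oscillator of \cite{PK1,SKP} has a ground state with $\chi=1$ and a discrete energy spectrum. Once $\chi_\Omega=1$ is known, the proof of Proposition \ref{propO} shows without further use of (O2) that the outcome in $\tau_z\Omega$ is a fixed multiple of $h(z)$. So this oscillator cannot occur in a mechanical theory satisfying (N), (E) and (O1).
\end{remark}

\section{Conclusions}

For elementary particles with harmonic interactions, Noether's principle and composition leave two possibilities: classical mechanics and complex quantum mechanics. The Hilbert space, its field of scalars, the canonical commutation relations, the tensor product and the Born rule are all conclusions. Sol\`er's hypotheses are not used.

The oscillator form of the theorem also applies to the normal modes of a free relativistic scalar field in a box. There (O2) expresses uniqueness of the vacuum. Condition (O1) expresses conservation of energy when modes are mixed and, for a charged field, conservation of charge when pairs are created. Unless the field is classical, every finite set of modes is described by a bosonic Fock space with equally spaced levels.

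The theorem does not contain the results of \cite{MO1,MO2} as special cases. It uses linear canonical interactions between copies, and it treats neither spin nor fermionic modes. We leave two further questions open. The first is whether (E) can be omitted from the conclusion about states under (G). The second is whether every theory satisfying (N) and (E) alone can be embedded in the classical or in a quantum theory.

\appendix
\section{Proof of some propositions}\label{app}

\noindent{\bf Proof of Lemma \ref{lin}}.
Since $\chi_\omega(-v)=\overline{\chi_\omega(v)}$, the real and imaginary parts of the coefficients satisfy the relation separately. So we may take them real.

Let $n=1$. Evaluation at $0$ gives $\sum c_i=0$. After normalisation, the positive and the negative terms define two mixtures with the same function $\chi$. The claim follows from (E).

For $n>1$ we use induction on the number of entries of $m$ which differ from $\sq$. If there are none, the claim follows from (N). Otherwise, by (R1), we may write $m=(m_1,m')$ with $m_1\neq\sq$. Fix a Borel function $f':\bR^{n-1}\to[0,1]$. Let $\lambda_i$ and $\omega_i'\in\sS_1$ be obtained from $\omega_i$, $m'$ and $f'$ by (R4).

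For $g\in G_1$, the states $(g\oplus1)\omega_i$ satisfy the same linear relation as the $\omega_i$. The induction hypothesis for $(\sq,m')$ gives $\sum c_i\lambda_iP^\sq_{g\omega_i'}=0$. As $g$ is arbitrary, $\sum c_i\lambda_i\chi_{\omega_i'}=0$. The case $n=1$ now gives $\sum c_i\lambda_iP^{m_1}_{\omega_i'}=0$. This says that $\sum c_iP^m_{\omega_i}$ annihilates every product $f\otimes f'$, so it vanishes. $\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{reg}}.
We first find one state $\nu\in\sS_1$ with $\chi_\nu\in A_{loc}$. Average any state over $SL(2,\bR)$ with a smooth compactly supported probability density, and call the result $\nu$. The group acts transitively on $\bR^2\setminus\{0\}$, so $\chi_\nu$ is smooth there. It remains to treat the origin.

Let $f=\log\chi_\nu$ on a small disc centred at $0$. Rotate $\nu\otimes\nu$ by $\pi/4$ and take a marginal. This gives a state $\nu'$ with $\chi_{\nu'}(v)=\chi_\nu(v/\sqrt2)^2$. By Lemma \ref{het}, the functions $\chi_\nu\cdot(\chi_\nu\circ\theta)$ and $\chi_{\nu'}\cdot(\chi_\nu\circ\theta)$ belong to $A_{loc}$, and both equal $1$ at $0$. Take the difference of their logarithms. By the Wiener--L\'evy theorem, $f(v)-2f(v/\sqrt2)$ coincides near $0$ with an element of $A$.

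Multiply $f$ by a smooth cutoff supported in the disc and equal to $1$ near $0$, and call the result $f_0$. The function $b(v)=f_0(v)-2f_0(v/\sqrt2)$ is compactly supported and smooth away from $0$. Near $0$ it coincides with an element of $A$. Hence $b\in A$. Iterate the identity $f_0(v)=\frac12f_0(\sqrt2v)-\frac12b(\sqrt2v)$. Since $f_0$ is bounded, we obtain
$$f_0(v)=-\sum_{j\geq1}2^{-j}\,b(2^{j/2}v).$$
Dilations preserve the norm of $A$, so the series converges in $A$. Therefore $\chi_\nu$, which equals $e^{f_0}$ near $0$, belongs to $A_{loc}$.

Every vector of $\bR^2$ can be moved arbitrarily close to $0$ by $SL(2,\bR)$. Taking products of transforms of $\nu$, we find for each $v_0\in\bR^{2n}$ a state $\nu_0\in\sS_n$ with $\chi_{\nu_0}\in A_{loc}$ and $\chi_{\nu_0}(v_0)\neq0$. By the Wiener--L\'evy theorem, some $b_0\in A$ equals $1/\chi_{\nu_0}$ on a neighbourhood $O$ of $v_0$.

(a) By Lemma \ref{het}, $\chi_\omega\cdot(\chi_{\nu_0}\circ\theta)\in A_{loc}$. Multiplying by $b_0\circ\theta$ shows that $\chi_\omega$ coincides with an element of $A$ near $\theta v_0$. The point $v_0$ is arbitrary.

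(b) Let $u\in A_c$ be supported in $O$. Then $u=\widehat\mu\,\chi_{\nu_0}$, where $\widehat\mu=ub_0$ and $\|\mu\|_1\leq\|b_0\|_A\|u\|_A$. Write $\mu$ as a linear combination of four probability densities. By (R2), $u\in\cV_n$ and $P^m_u=\int P^m_{\tau_a\nu_0}\,\mu(a)\,da$. This measure has total variation at most $\|\mu\|_1$. A smooth partition of unity on $K$ completes the proof. $\Box$

\end{document}
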